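# Symmetric generalized connections for arbitrary symmetry groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the space of generalized connections fixed by a group $G$ of bundle automorphisms. Whenever it is nonempty, we construct on it a natural probability measure of full support, which for trivial $G$ is the Ashtekar–Lewandowski measure. The structure group may be any compact Lie group, and $G$ need only act on the base by analytic diffeomorphisms. Such a measure was previously available for free proper actions. The main tool is an extension of Hölder's theorem on groups acting on the line. We also classify the symmetries of analytic paths for all real algebraic actions, proper or not.

## 1. Introduction

Let $M$ be a second countable real-analytic manifold. Let $P\to M$ be a principal bundle whose structure group $S$ is a compact Lie group.

An *edge* is the oriented image of an analytic embedding of a compact interval into $M$. A *generalized connection* assigns to each edge $e$ from $x$ to $y$ an $S$-equivariant map $h(e):P_x\to P_y$, compatibly with reversal and subdivision of edges. With the product topology, these form a compact space $\overline{\mathcal A}$, the configuration space of loop quantum gravity. It carries the Ashtekar–Lewandowski measure [1], under which the holonomies along the edges of any finite embedded graph are independent and Haar distributed.

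An *automorphism* of $P$ is an $S$-equivariant bijection covering an analytic diffeomorphism of $M$. It need not be continuous. For a group $G$ of automorphisms, the *symmetric sector* is
$$\overline{\mathcal A}^G=\{h\in\overline{\mathcal A}: h(ge)=g\,h(e)\,g^{-1}\text{ for all }g\in G\text{ and all edges }e\}.$$
Symmetry reduction at the quantum level requires a description of this space and a measure on it.

### Previous results

Hanusch introduced $\overline{\mathcal A}^G$ and showed that it can be larger than the closure of the smooth invariant connections [8]. For suitable actions, his thesis [9] splits it into four factors according to types of paths and constructs measures on two of them. This gives a measure on the whole space when the action is free and proper and $S=SU(2)$.

To advance this programme, Fleischhack [5] classified analytic paths under pointwise proper Lie group actions. Each path is either a *Lie path*, that is, part of an orbit of a one-parameter subgroup, or a *brick path*, built from translates of a symmetry-free segment. He left the non-proper case open.

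Hanusch [10, 11] extended the dichotomy to "regular" actions. These still exclude dilations and the Poincaré, conformal, affine and projective groups. For algebraic plane curves, related results on symmetry groups are in [13].

### New results

Every edge continues analytically to a *maximal curve* $C$ (see §2). The elements of $G$ that preserve $C$ lift to a group $\Lambda_C$ of analytic diffeomorphisms of its universal cover $L\cong\mathbb R$.

**Theorem A.** *Let $G$ be any group of automorphisms with $\overline{\mathcal A}^G\neq\emptyset$.*

1. *There is a homeomorphism $\overline{\mathcal A}^G\cong\prod_{[C]}X_C$, with one compact factor for each $G$-orbit of maximal curves.*

2. *Modulo the symmetric gauge transformations along $C$, the factor $X_C$ is the union of the images of finitely many explicit homogeneous spaces of compact groups, called blocks. Their form depends on a subgroup $A$ of $\mathbb R$ attached to $C$, as follows.*

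   | $A$ | blocks |
   |---|---|
   | $0$ | points |
   | infinite cyclic | homogeneous spaces of $Z$ or $Z\times Z$, with $Z\subset S$ closed |
   | not cyclic | torsors under $\mathrm{Hom}(A,B)$ or $\mathrm{Hom}(A,B)\times B$, with $B\subset S$ closed abelian |

3. *The Haar measures of the blocks define a Radon probability measure $\mu_G$ on $\overline{\mathcal A}^G$. It has full support, and the factors $X_C$ are independent.*

4. *Every automorphism $\Psi$ of $P$ carries $\mu_G$ to $\mu_{\Psi G\Psi^{-1}}$. In particular, $\mu_G$ is invariant under the whole normalizer of $G$. For trivial $G$ it is the Ashtekar–Lewandowski measure.*

Here $\mathrm{Hom}$ denotes all homomorphisms, with the topology of pointwise convergence. The group $G$ need not be a Lie group.

Call $C$ a *brick curve* if $\Lambda_C$ is properly discontinuous. Then $\Lambda_C$ is trivial, $\mathbb Z/2$, $\mathbb Z$ or infinite dihedral. A closed fundamental interval $I_C\subset L$ is a free segment in the sense of [5]. Call $C$ a *Lie curve* if the orientation-preserving part of $\Lambda_C$ is isomorphic to $\mathbb R$ and acts simply transitively.

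**Theorem B.** *Suppose in addition that $G$ is a Lie group acting analytically and pointwise properly on $M$. Then there are closed subgroups $Z_C,K_C\subset S$, tori $T_C\subset S$, and a continuous surjection*
$$\prod_{[C]\text{ brick}}Z_C^{\,I_C}\ \times\prod_{[C]\text{ Lie}}\bigl(K_C\times\mathrm{Hom}(\mathbb R,T_C)\bigr)\longrightarrow\overline{\mathcal A}^G$$
*that carries Haar measure to $\mu_G$.*

The groups are identified in §8. If $G$ acts smoothly and properly on $P$, an invariant Riemannian metric gives an invariant connection, so nonemptiness is automatic. Theorem B therefore covers the homogeneous, isotropic and spherically symmetric models.

An action is *Nash* if $G$ and $M$ are semialgebraic manifolds, and the group operations and the action are analytic and semialgebraic. This includes all real algebraic actions on nonsingular varieties, and hence the non-proper examples listed above.

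**Theorem C.** *For a Nash action, every maximal curve $C$ satisfies exactly one of the following.*

1. *$C$ is a brick curve.*
2. *Some fundamental vector field is tangent to $C$ and has only isolated zeros on it. Each component of the complement of the zeros is an orbit of the corresponding one-parameter subgroup.*

For general actions no such classification exists: every countable group of analytic diffeomorphisms of $\mathbb R$ occurs as $\Lambda_C$ for some action of $SL_2(\mathbb R)$ (§9). Theorem A holds nevertheless. Up to a finite ambiguity, holonomies in a compact group detect only an abelian or generalized dihedral quotient of $\Lambda_C$. This follows from the next result.

**Theorem D.** *Let a group $\Gamma^+$ act on $\mathbb R$ by increasing homeomorphisms. Let $F$ be the set of elements that have a fixed point, and let $N$ be the subgroup generated by $F$.*

1. *For every homomorphism $\psi$ from $\Gamma^+$ to a compact metrizable group, $\psi(F)$ is dense in $\psi(N)$.*
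2. *Suppose the action is by analytic diffeomorphisms. Then $A=\Gamma^+/N$ embeds in $\mathbb R$. If $A$ is not cyclic, then $N$ acts trivially and $A$ acts freely.*

We do not claim that the properties in Theorem A characterize $\mu_G$ uniquely.

## 2. Reduction to actions on the line

Let $\mathcal E$ be the set of germs of one-dimensional analytic submanifolds of $M$. Give it the sheaf topology, in which the germs of any one submanifold form an open set.

Two such submanifolds through $x$ whose intersection accumulates at $x$ have the same germ at $x$. To see this, straighten the first to a coordinate axis and apply the identity theorem to the transverse coordinates of the second. Thus $\mathcal E$ is a Hausdorff analytic 1-manifold immersed in $M$.

The components of $\mathcal E$ are the *maximal curves*. Each inherits a Riemannian metric from $M$, so each is a line or a circle. Every edge lifts to an arc in exactly one of them.

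Fix a maximal curve $C$. Let $p:L\to C$ be its universal cover and $\iota:L\to M$ the immersion, and put $Q_t=P_{\iota(t)}$. Define
$$\Gamma=\{(g,\tilde g): g\in G,\ gC=C,\ \tilde g\text{ is a lift of }g|_C\text{ to }L\}.$$
This group acts on $L$ through $\Lambda_C$, and it acts on $Q=(Q_t)_{t\in L}$. It contains the deck transformations.

A *transport* is a family of $S$-equivariant maps $h(t,s):Q_s\to Q_t$ satisfying $h(u,t)h(t,s)=h(u,s)$. Let $X_C$ be the compact space of $\Gamma$-invariant transports.

Every compact interval of $L$ subdivides into pieces that project to edges. A generalized connection is therefore the same as a deck-invariant transport for each maximal curve, with no relation between different curves. The group $G$ permutes these factors. Taking fixed points proves Theorem A(1).

We now parametrize $X_C$. A transport is given by a section $f(t)\in Q_t$ through $h(t,s)f(s)=f(t)$. The section need not be continuous, and it is unique up to a constant right factor in $S$. The transport is invariant exactly when there is a map $\chi:\Gamma\to S$ with
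$$\gamma f(t)=f(\gamma t)\chi(\gamma)\qquad(\gamma\in\Gamma,\ t\in L).\tag{1}$$
Such a $\chi$ is necessarily a homomorphism. Replacing $f$ by $fs$ replaces $\chi$ by $s^{-1}\chi s$.

Let $\Gamma_t$ be the stabilizer of $t$. For $q\in Q_t$, define the homomorphism $\phi_q:\Gamma_t\to S$ by $\gamma q=q\phi_q(\gamma)$. Its conjugacy class depends only on $t$.

Call $\chi\in\mathrm{Hom}(\Gamma,S)$ *admissible* if $\chi|_{\Gamma_t}$ lies in this class for every $t$. The admissible homomorphisms form a compact, conjugation-invariant set $\mathcal R$.

Let $\mathcal K$ be the compact group of elements of $\prod_t\mathrm{Aut}_S(Q_t)$ that commute with $\Gamma$. These are the *symmetric gauge transformations along $C$*.

**Lemma 1.** *Equation (1) induces a homeomorphism $X_C/\mathcal K\cong\mathcal R/S$.*

*Proof.* Let $Y$ be the compact space of solutions $(f,\chi)$ of (1), so that $X_C=Y/S$. For any solution, $\chi|_{\Gamma_t}=\phi_{f(t)}$. Hence $\chi\in\mathcal R$.

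Conversely, let $\chi\in\mathcal R$. In each $\Gamma$-orbit choose a point $t$, and choose $f(t)$ with $\phi_{f(t)}=\chi|_{\Gamma_t}$. Then $f(\gamma t)=\gamma f(t)\chi(\gamma)^{-1}$ is well defined and solves (1).

Two solutions have the same $\chi$ exactly when they differ by an element of $\mathcal K$. Thus $Y/\mathcal K\cong\mathcal R$. The actions of $\mathcal K$ and $S$ commute, so the lemma follows. ∎

## 3. Proof of Theorem D

The set $F$ is closed under powers and conjugation. So $N$ is normal, and the closed set $E$ of points fixed by all elements of $F$ is $\Gamma^+$-invariant.

**Case $E\ne\emptyset$.** This case is classical; compare [15, §2.2]. Here $F$ is the pointwise stabilizer of $E$. Hence $N=F$, which gives (1), and $A$ acts freely on $E$, preserving the order.

If $E$ has no accumulation point, it is order-isomorphic to an interval of $\mathbb Z$. Then $A$ is trivial or infinite cyclic.

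If $E$ has an accumulation point and the action is analytic, then $N$ acts trivially. So $A$ acts freely on $\mathbb R$. By Hölder's theorem [15], a group acting freely on $\mathbb R$ embeds in $(\mathbb R,+)$.

**Case $E=\emptyset$.** We show that $N=\Gamma^+$ and that $\psi(F)$ is dense in $\psi(\Gamma^+)$.

Choose a bi-invariant metric $d$ on the compact group and put $|\gamma|=d(\psi(\gamma),1)$. This function is subadditive, and $\liminf_{m\to\infty}|\gamma^m|=0$ by compactness.

Let $\gamma\notin F$. After inverting $\gamma$ if necessary, we have $\gamma(t)<t$ for all $t$. Call $y\in\mathbb R$ *reachable* if for every $\eta>0$ there are $w_1,\dots,w_n\in F$ with
$$\sum_i|w_i|<\eta,\qquad w_n\cdots w_1\gamma(0)\ge y .$$
The point $\gamma(0)$ is reachable, and so is every point below a reachable point.

Suppose the reachable points have a finite supremum $r$. Since $r\notin E$, some $w\in F$ satisfies $w(r)>r$. Then $w(t)>t$ on an interval $[y,y']$ with $y<r<y'$, so $w^m(y)>y'$ for all large $m$. Appending a power $w^m$ with $|w^m|$ small shows that $y'$ is reachable. This is a contradiction, so every point is reachable.

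Given $\eta$, choose $w_1,\dots,w_n$ for $y=0$. Put $\gamma_0=\gamma$ and $\gamma_k=w_k\gamma_{k-1}$. Since $\gamma_n(0)\ge0$, there is a least $k\geq1$ for which $\gamma_k(t)<t$ fails at some point.

If $\gamma_k$ had no fixed point, we would have
$$w_k(\gamma_{k-1}(t))=\gamma_k(t)>t>\gamma_{k-1}(t)\quad\text{for all }t.$$
This contradicts $w_k\in F$. Hence $\gamma_k\in F$. It follows that $\gamma\in N$, and $d(\psi(\gamma_k),\psi(\gamma))<\eta$. ∎

## 4. Finiteness in compact Lie groups

The following facts are essentially known, and the averaging argument is of the kind used in [7]. Pointwise conjugate homomorphisms need not be conjugate [14], so (a) cannot be improved to a single class.

**Lemma 2.** *In a compact Lie group $K$, each of the following families consists of finitely many conjugacy classes.*

*(a) The homomorphisms $\beta:\Pi\to K$ pointwise conjugate to a given homomorphism $\alpha:\Pi\to K$, where $\Pi$ is any group.*

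*(b) The involutions.*

*(c) The centralizers of commutative subsets.*

*Proof.* (a) Embed $K$ in $U(n)$ and use the Hilbert–Schmidt norm. Pointwise conjugacy gives
$$\|\beta(x)-\beta(y)\|=\|\beta(y^{-1}x)-1\|=\|\alpha(x)-\alpha(y)\|.$$
So $\beta=\bar\beta\circ\alpha$ for an isometric homomorphism $\bar\beta$ from $H=\overline{\alpha(\Pi)}$ to $K$. By Arzelà–Ascoli, these maps form a totally bounded set in the uniform metric. It suffices to show that any two within a fixed small distance are conjugate.

If $\bar\beta_1$ and $\bar\beta_2$ are close, the matrix $u=\int_H\bar\beta_2(x)\bar\beta_1(x)^{-1}dx$ is close to $1$. It satisfies $\bar\beta_2(x)u\bar\beta_1(x)^{-1}=u$ for all $x$. The point of $K$ nearest to $u$ is unique, so it satisfies the same equation. It therefore conjugates $\bar\beta_1$ to $\bar\beta_2$.

(b) Apply the same averaging to the compact set $\mathrm{Hom}(\mathbb Z/2,K)$.

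(c) Use induction on the dimension, and then on the number of components. A central subset has centralizer $K$. If a commutative set $X$ contains a noncentral element $x$, then both $X$ and its centralizer lie in the proper closed subgroup $Z_K(x)$.

The subgroups $Z_K(x)$ form finitely many conjugacy classes, because a smooth action of a compact Lie group on a compact manifold has finitely many orbit types [3, Ch. IV]. Apply the induction hypothesis to each of them. ∎

## 5. Blocks

Return to §2 and assume $\mathcal R\neq\emptyset$. Let $\varepsilon:\Gamma\to\{\pm1\}$ be the orientation character of the action on $L$, and let $\Gamma^+$ be its kernel. Call the remaining elements *odd*. Take $F,N,A$ from Theorem D. The subgroup $N$ is normal in $\Gamma$, and we put $\Delta=\Gamma/N$.

Every odd element has a fixed point, so its square lies in $N$. Hence either $\Delta=A$, or $\Delta=A\rtimes\mathbb Z/2$ with $\mathbb Z/2$ acting by inversion. Also $\Gamma_t\cap\Gamma^+\subset N$ for every $t$.

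**Lemma 3.** *Let $\Gamma'=N$, or let $\Gamma'=N\cup N\sigma$ with $\sigma$ odd. The restrictions to $\Gamma'$ of the elements of $\mathcal R$ form finitely many conjugacy classes.*

*Proof.* Let $\chi,\chi'\in\mathcal R$. By admissibility, $\chi(\gamma)$ and $\chi'(\gamma)$ are conjugate whenever $\gamma$ has a fixed point. This covers $F$ and all odd elements.

The set of conjugate pairs is closed in $S\times S$. Theorem D(1), applied to $\psi=(\chi,\chi')$, therefore extends the conclusion to all of $N$. Now apply Lemma 2(a). ∎

For $\chi\in\mathcal R$, let $Z(\chi)$ be the centralizer of $\chi(N)$ in $S$. It is normalized by $\chi(\Gamma)$. If a homomorphism $\chi'$ agrees with $\chi$ on $N$, then $\chi'(\gamma)\chi(\gamma)^{-1}\in Z(\chi)$ for all $\gamma$.

We define *blocks* in four cases. Each block is a compact subset of $\mathcal R$ with a probability measure of full support. In each case we prove the following statement.

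**Proposition 4.** *The blocks cover $\mathcal R$ and form finitely many $S$-conjugacy classes. The image in $\mathcal R/S$ of the measure on a block depends only on its conjugacy class.*

Together with Lemma 1, this is Theorem A(2).

### 5.1. The case $A=0$

The blocks are the points of $\mathcal R$. Lemma 3, applied with $\Gamma'=\Gamma$, proves the proposition.

### 5.2. The case $\Delta\cong\mathbb Z$

Write $\Gamma=N\rtimes\langle\gamma\rangle$. The block through $\chi$ consists of all homomorphisms that agree with $\chi$ on $N$. These are given by
$$\chi_z(\gamma)=z\chi(\gamma),\qquad z\in Z(\chi).$$
They are admissible because every $\Gamma_t$ lies in $N$.

Give the block the Haar measure of $Z(\chi)$. Changing $\chi$ within the block, or replacing $\gamma$ by $n\gamma^{\pm1}$ with $n\in N$, changes $z$ only by translations, inversion and automorphisms. So the measure is well defined. Finiteness follows from Lemma 3.

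### 5.3. The case of infinite dihedral $\Delta$

Two generating involutions of $\Delta$ give an amalgam $\Gamma=\Gamma_1*_N\Gamma_2$, where $\Gamma_i=N\cup N\sigma_i$. The block through $\chi$ consists of the homomorphisms defined by
$$\chi_{z_1,z_2}|_{\Gamma_i}=z_i\,\chi|_{\Gamma_i}\,z_i^{-1},\qquad z_1,z_2\in Z(\chi).$$
They are admissible because every $\Gamma_t$ is conjugate into $\Gamma_1$ or $\Gamma_2$. Give the block the image of Haar measure on $Z(\chi)^2$.

Equivalently, the block consists of the homomorphisms that equal $\chi$ on $N$ and are conjugate to $\chi$ on each $\Gamma_i$. Finiteness follows from Lemma 3, applied to $N$, $\Gamma_1$ and $\Gamma_2$.

Up to order, any other choice of $(\Gamma_1,\Gamma_2)$ is obtained by conjugating with some $\gamma\in\Gamma$. For that choice, $\chi'=\chi_{z_1,z_2}$ has parameters $u_i=\chi'(\gamma)z_i\chi(\gamma)^{-1}$. Thus
$$u_1^{-1}u_2=\chi(\gamma)\,z_1^{-1}z_2\,\chi(\gamma)^{-1}.$$
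The class of $\chi'$ in $\mathcal R/S$ depends only on the ratio of the two parameters, and this ratio is Haar distributed. So the image measure is independent of the choice.

### 5.4. The case of non-cyclic $A$

For a compact abelian Lie group $B$, let $\mathrm{Coc}(B)$ be the compact group of maps $c:\Delta\to B$ satisfying
$$c(xy)=c(x)\,c(y)^{\varepsilon(x)}.$$
If $\Delta=A$, this is $\mathrm{Hom}(A,B)$. Otherwise, restriction to $A$ and evaluation at one odd element identify it with $\mathrm{Hom}(A,B)\times B$.

Let $B_A\subset B$ be the subgroup generated by the images of all homomorphisms $A\to B$. It contains the identity component $B^\circ$, because tori are divisible and $A$ has an element of infinite order. Hence $B_A$ is closed, $(B_A)_A=B_A$, and $\mathrm{Coc}(B_A)$ has finite index in $\mathrm{Coc}(B)$.

A *flat* is a subset of $\mathcal R$ of the form $\mathrm{Coc}(B)\chi$, where $B=B_A$ is a closed abelian subgroup of $S$ and
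$$\chi(\gamma)\,b\,\chi(\gamma)^{-1}=b^{\varepsilon(\gamma)}\qquad(b\in B,\ \gamma\in\Gamma).$$
Every point of $\mathcal R$ is a flat, with $B$ trivial. A flat is a coset of a compact subgroup of $S^\Gamma$, so it has an intrinsic Haar measure.

The blocks are the flats that are maximal under inclusion. We prove Proposition 4 in four steps.

**Step 1: a lifting problem.** By Theorem D(2), $N$ acts trivially on $L$. Each $\Gamma_t$ is therefore $N$ or $N\cup N\sigma$, and every odd $\sigma$ occurs in this way.

Fix $\chi_0\in\mathcal R$, and put $\rho=\chi_0|_N$ and $Z=Z(\chi_0)$. Every flat is conjugate to one whose members restrict to $\rho$. The group $B$ of such a flat lies in $Z$.

Let $D$ be the closure of $(\chi_0,\varepsilon)(\Gamma)$ in $S\times\{\pm1\}$, modulo the normal subgroup $\overline{\rho(N)}\times\{1\}$. This compact Lie group acts on $Z$ by conjugation, and the natural map $\delta:\Delta\to D$ has dense image.

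Put $J=Z\rtimes D$. The character $\varepsilon$ extends to $J$, and a superscript $+$ denotes intersection with its kernel. By density, $D^+$ is abelian and every odd element of $D$ is an involution. Thus
$$\Omega=\{zdz^{-1}:z\in Z,\ d\in D\text{ odd}\}$$
is a compact set of involutions, invariant under conjugation by $J$.

The formula
$$\hat\chi(\gamma N)=\bigl(\chi(\gamma)\chi_0(\gamma)^{-1}\bigr)\,\delta(\gamma N)$$
gives a bijection between homomorphisms $\chi:\Gamma\to S$ extending $\rho$ and homomorphisms $\hat\chi:\Delta\to J$ lifting $\delta$. It commutes with conjugation by $Z$, and $\hat\chi(\gamma N)$ acts on $Z$ as $\chi(\gamma)$ does.

Admissibility of $\chi$ says that $\chi(\sigma)$ is $Z$-conjugate to $\chi_0(\sigma)$ for every odd $\sigma$. Equivalently, $\hat\chi$ maps all odd elements into $\Omega$.

**Step 2: finitely many target groups.** Call a closed subgroup $H\subset J$ *good* if it maps onto $D$, the subgroup $H^+$ is abelian, and $H\setminus H^+\subset\Omega$. All odd elements of a good subgroup are involutions, so they invert $H^+$.

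We claim that there are good subgroups $H_1,\dots,H_m$ such that every good $H$ is $Z$-conjugate into one of them. Since $J=ZH$, it suffices to prove this for conjugation by $J$.

Let $V$ be the centre of the centralizer of $H^+$ in $J^+$. It is abelian, contains $H^+$, and is normalized by $H$. By Lemma 2(c), the groups $V$ form finitely many conjugacy classes. If $J=J^+$, then $V$ is good and the claim follows.

Otherwise choose an odd $\sigma\in H$. By Lemma 2(b), applied to the normalizer of $V$, the pairs $(V,\sigma)$ form finitely many conjugacy classes. Put
$$V'=\{v\in V:\sigma v\sigma=v^{-1}\},\qquad H'=(V')^\circ H .$$
The group $H'$ is a union of components of $V'\cup V'\sigma$. So there are finitely many possibilities for $H'$ for each pair $(V,\sigma)$.

Finally, $H'$ is good. It maps onto $D$, and its even part lies in $V$. Since $(V')^\circ$ is a torus, each odd element of $H'$ has the form
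$$a^2h=aha^{-1},\qquad a\in(V')^\circ,\quad h\in H\text{ odd},$$
and so lies in $\Omega$. This proves the claim.

**Step 3: finitely many flats.** Put $B_i=H_i\cap Z$. The set $\{\chi:\hat\chi(\Delta)\subset H_i\}$ lies in $\mathcal R$, and it is either empty or a coset of $\mathrm{Coc}(B_i)$. It is thus a finite union of flats with group $(B_i)_A$. Let $\mathcal F$ be the finite list of all these flats.

Let $\mathrm{Coc}(B)\chi$ be any flat with $\chi|_N=\rho$, and put $H=B\cdot\overline{\hat\chi(\Delta)}$. Then $H$ maps onto $D$ and $H^+$ is abelian.

For $b\in B$, the map equal to $1$ on $A$ and to $b$ off $A$ belongs to $\mathrm{Coc}(B)$. Since the flat consists of admissible homomorphisms, $b\hat\chi(x)\in\Omega$ for all odd $x$. As $\Omega$ is closed, $H$ is good.

After conjugation by $Z$ we have $H\subset H_i$, and hence $B=B_A\subset(B_i)_A$. The flat then lies in a member of $\mathcal F$. So every flat is contained in a conjugate of a member of $\mathcal F$.

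**Step 4: maximality.** Shorten $\mathcal F$ to a minimal list with this property.

A flat $\Phi$ cannot properly contain one of its conjugates. Indeed, $\{s:s\Phi s^{-1}\subset\Phi\}$ is a closed subsemigroup of the compact group $S$, and is therefore a subgroup.

It follows that the members of the shortened list are maximal flats, and that every maximal flat is conjugate to one of them. Since points are flats, the blocks cover $\mathcal R$. ∎

## 6. The measure

Let $\nu_1,\dots,\nu_r$ be the measures on $\mathcal R/S$ given by the conjugacy classes of blocks. Put $\nu=\frac1r\sum_i\nu_i$. By Proposition 4, $\nu$ has full support.

Using Lemma 1, define a Radon probability measure $\mu_C$ on $X_C$ by
$$\int_{X_C}\varphi\,d\mu_C=\int_{X_C/\mathcal K}\int_{\mathcal K}\varphi(kx)\,dk\,d\nu([x]),\qquad\varphi\in C(X_C).\tag{2}$$
This is the unique $\mathcal K$-invariant Radon measure with image $\nu$. It has full support, because the $\mathcal K$-average of a nonzero continuous $\varphi\geq0$ is again nonzero and continuous.

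Let $\mu_G$ be the Radon product of the measures $\mu_C$. It has full support and independent factors, which proves Theorem A(3).

The definitions of $\mathcal K$, $\mathcal R$, the blocks and $\nu$ use only the action of $\Gamma$ on $(L,Q)$. So every isomorphism of such data preserves the measure (2). In particular, $\mu_G$ does not depend on the chosen orbit representatives.

An automorphism $\Psi$ of $P$ induces such an isomorphism from the data of $(G,C)$ to those of $(\Psi G\Psi^{-1},\Psi C)$. This proves the naturality in Theorem A(4). The statement about trivial $G$ is proved in §8.1.

## 7. Proof of Theorem C

We use the o-minimal structure $\mathbb R_{\rm an}$ [4]. It contains all semialgebraic sets and all restrictions of analytic maps to compact semianalytic sets. We need three of its properties:

- a definable subset of $\mathbb R$ is finite or contains an interval;
- definable surjections have definable sections;
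- definable maps of one variable are piecewise $C^1$.

Obtaining a continuous symmetry from a definable family of overlaps is a familiar idea in functional transcendence; see, for example, [16].

We treat pointwise proper analytic actions at the same time, which recovers the dichotomy of [5] in the form needed for Theorem B. Regard $G$ and $M$ as analytic submanifolds of Euclidean spaces, and $L$ as an open interval.

Fix $s\in L$ and a compact interval $I\subset L$. Consider
$$W=\{(g,t)\in G\times I: g\,p(s)=p(t)\}.$$
The equality of germs means that for every small $\eta>0$ there is a small $\eta'>0$ with
$$g\,\iota\bigl((s-\eta',s+\eta')\bigr)\subset\iota\bigl((t-\eta,t+\eta)\bigr).$$
This involves $\iota$ only on a compact interval, so $W$ is definable for a Nash action. It is also definable for a pointwise proper action, because $g\iota(s)\in\iota(I)$ confines $g$ to a compact set.

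The projection of $W$ to $I$ is $\Gamma s\cap I$. This set is therefore finite or contains an interval.

**Suppose it is finite for all $s$ and $I$.** A nontrivial increasing homeomorphism with a fixed point has an orbit that accumulates at a fixed point. So the orientation-preserving part of $\Lambda_C$ acts freely. Its orbits have no accumulation points, so it is cyclic. Hence $C$ is a brick curve.

**Suppose it contains an interval.** On a smaller interval there is a $C^1$ map $t\mapsto g(t)$ with $g(t)p(s)=p(t)$. Fix an interior point $t_0$, and put $k(t)=g(t)g(t_0)^{-1}$ and $\xi=k'(t_0)$. Since $k(t)\iota(t_0)=\iota(t)$, the fundamental field $\xi_M$ is nonzero at $\iota(t_0)$.

Choose analytic coordinates $(x_1,y)$ near $\iota(t_0)$ in which the germ $p(t_0)$ is the axis $y=0$. Let $U$ be a small interval around $t_0$. For $t$ near $t_0$, the function $x\mapsto y(k(t)\iota(x))$ is analytic on $U$. It vanishes near $t_0$, because $k(t)p(t_0)=p(t)$, and so it vanishes on all of $U$.

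Differentiating in $t$ at $t_0$ shows that $\xi_M$ is tangent to the curve along $U$. By analyticity it is tangent along all of $L$. It therefore induces a nonzero analytic vector field $v$ on $C$, whose zeros are isolated.

For each $c\in C$ and small $u$, the germ $\exp(u\xi)c$ is the image of $c$ under the time-$u$ flow of $v$. Thus $\exp(\mathbb R\xi)$ preserves $C$ and realizes the complete flow of $v$. This is alternative (2). It excludes alternative (1), so Theorem C is proved. ∎

In the pointwise proper case, $N$ acts trivially on $L$. Otherwise some $\gamma=(g,\tilde g)$ has a fixed point $t_0$, and there is a nearby $s$ with $\gamma^ns\to t_0$ and $\iota(s)\neq\iota(t_0)$. By pointwise properness, a subsequence of $g^n$ converges. Its limit maps both $\iota(s)$ and $\iota(t_0)$ to $\iota(t_0)$, which is impossible.

In alternative (2) the flow therefore has no fixed point, and it is simply transitive on $L$. Since $A$ acts freely, $A$ equals this flow. So for pointwise proper actions, every maximal curve is a brick curve or a Lie curve.

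## 8. Proof of Theorem B

For brick and Lie curves, $N$ acts trivially on $L$ and $\Delta=\Lambda_C$. All admissible homomorphisms then have conjugate restrictions to $N$. Fix one such restriction $\rho$, and let $Z=Z_C$ be the centralizer of $\rho(N)$.

### 8.1. Brick curves

The sets $Q_t^\rho=\{q\in Q_t:\phi_q|_N=\rho\}$ are $Z$-torsors. Each point of $X_C$ is represented by a solution $(f,\chi)$ of (1) with $\chi|_N=\rho$, uniquely up to $Z$. For such a solution, $f(t)\in Q^\rho_t$.

Conversely, let $f$ be any section of $Q^\rho$ over $I_C$. The group $\Delta$ is generated by the reflections in the endpoints of $I_C$, or by the translation that pairs the endpoints. Equation (1) at the endpoints determines $\chi$ on lifts of these generators.

These values extend $\rho$ to a homomorphism. At a reflection point $t$, the extension is $\phi_{f(t)}$, and two such extensions glue over the amalgam of §5.3. For a translation $\gamma$, equation (1) gives $\chi(\gamma)\rho(n)\chi(\gamma)^{-1}=\rho(\gamma n\gamma^{-1})$.

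Equation (1) now extends $f$ uniquely to $L$. Trivializing the torsors gives
$$X_C\cong Z^{I_C}/Z.$$

The group $\mathcal K$ acts on $Z^{I_C}$ by left translations, so it preserves Haar measure. If $\Delta$ is finite, then $\mathcal R/S$ is a point. Otherwise, multiply the two endpoint values of $f$ on the right by $z_1^{-1}$ and $z_2^{-1}$. In the translation case this replaces $\chi(\gamma)$ by $z_2\chi(\gamma)z_1^{-1}$. In the dihedral case it replaces $\chi$ by $\chi_{z_1,z_2}$.

So there is a single class of blocks, and Haar measure on $Z^{I_C}$ projects to $\nu$. By the uniqueness in (2), its image in $X_C$ is $\mu_C$.

If $G$ is trivial, every curve is a brick curve and $Z=S$. The increments $f(t)f(s)^{-1}$ over non-overlapping subintervals of $I_C$ are independent and Haar distributed. Hence $\mu_G$ is the Ashtekar–Lewandowski measure. This completes the proof of Theorem A.

### 8.2. Lie curves

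For $S=SU(2)$, factors of the following kind appear in [9].

Fix $0\in L$ and $q\in Q^\rho_0$. Let $K_C$ be the centralizer of $\phi_q(\Gamma_0)$. Normalizing $f(0)=q$ gives
$$X_C\cong\{\chi\in\mathrm{Hom}(\Gamma,S):\chi|_{\Gamma_0}=\phi_q\},$$
and $\mathcal K\cong K_C$ acts by conjugation.

Choose $\chi_0\in X_C$ and form $J=Z\rtimes D$ as in §5.4. Since $A\cong\mathbb R$ is divisible, the closure of any homomorphic image of $A$ in a compact Lie group is a torus. In particular, $D^+$ is a torus.

If there are odd elements, let $\sigma\in\Delta$ be the reflection fixing $0$. Call a torus of $J$ *split* if $\delta(\sigma)$ inverts it. If there are no odd elements, call every torus split.

All maximal split tori of $J$ are conjugate under $K_C$:

- Without odd elements, they are conjugate under $J=ZD^+$. One of them contains $D^+$, so they are conjugate under $Z=K_C$.
- With odd elements, Cartan's theorem [12, Ch. V, §6] makes them conjugate under the identity component of the centralizer of $\delta(\sigma)$. The image of this group in $D^+$ is connected, and it is both fixed and inverted by $\delta(\sigma)$. The image is therefore trivial, so the group lies in $K_C$.

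Choose a maximal split torus $\hat T\supset D^+$ and put $T_C=(\hat T\cap Z)^\circ$. The Lie algebra of $J$ is the sum of that of $Z$ and a central split ideal. So $T_C$ is a maximal split torus of $Z$.

The set $\Phi=\mathrm{Coc}(T_C)\chi_0$ is a flat. Admissibility follows, as in Step 2, because every element of $T_C$ is a square.

Let $\mathrm{Coc}(B)\chi$ be any flat. Conjugate it so that $\chi\in X_C$. The group $B=B_A$ is connected, since $A$ is divisible. Thus $B\cdot\overline{\hat\chi(A)}$ is a split torus, and after conjugation by $K_C$ it lies in $\hat T$.

It follows that $B\subset T_C$ and $\chi=c_u\chi_0$ for some $u\in\mathrm{Hom}(\mathbb R,T_C)$. Here $c_u$ is the cocycle equal to $u$ on $A$ and, if there are odd elements, to $1$ at $\sigma$. So $\Phi$ is the only block up to conjugacy. Taking $B$ trivial also shows that
$$K_C\times\mathrm{Hom}(\mathbb R,T_C)\to X_C,\qquad(k,u)\mapsto k\,(c_u\chi_0)\,k^{-1}\tag{3}$$
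is surjective.

Cocycles that are trivial on $A$ act on $\Phi$ as conjugations by elements of $T_C$. Hence the image of Haar measure under (3) projects to $\nu$. It is $\mathcal K$-invariant, so it equals $\mu_C$.

Taking the product over all orbits of curves proves Theorem B. ∎

## 9. Examples

**Isotropic cosmology.** Let $G=\mathbb R^3\rtimes SU(2)$ act on $P=\mathbb R^3\times SU(2)$ by left multiplication. The straight lines form one orbit. For a line, $Z_C=T_C=U(1)$ and $K_C=\{\pm1\}$. By (3),
$$(X_C,\mu_C)=(\mathbb R_{\rm Bohr},\ \text{Haar measure}).$$
So the Hilbert space $L^2(\mathbb R_{\rm Bohr})$ of loop quantum cosmology [2] is a tensor factor of $L^2(\overline{\mathcal A}^G,\mu_G)$.

The smooth invariant connections form a line, on which the holonomies generate the algebra $C_0(\mathbb R)\oplus C_{\rm AP}(\mathbb R)$ [6]. Their closure $\mathbb R\sqcup\mathbb R_{\rm Bohr}$ therefore meets each fibre of the projection to $X_C$ in at most two points.

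The product of the remaining factors has no atoms, since a parabola is a brick curve with $Z=SU(2)$. By Fubini's theorem, the closure of the smooth invariant connections has $\mu_G$-measure zero. This sharpens the strict inclusion proved in [8].

**A nonempty sector with no classical points.** The orientation-preserving conformal group of the 4-sphere acts on its $SO(4)$ frame bundle, by pushing frames forward and rescaling them. A smooth invariant connection would be flat, because every point is fixed by a dilation. This is impossible, since the 4-sphere is simply connected and not parallelizable.

Now carry the unit tangent along each edge, and transport normal frames by the normal connection. This is Fermi–Walker transport, and it is conformally invariant. So $\overline{\mathcal A}^G\neq\emptyset$ and Theorem A applies.

**Several blocks.** Let $\mathbb Z+\sqrt2\,\mathbb Z$ act on $\mathbb R\times SO(3)$ by translation in the first factor. Then $\mathcal R$ is the set of commuting pairs of rotations. There are two classes of blocks, with $B=SO(2)$ and $B=(\mathbb Z/2)^2$.

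**Arbitrary symmetry groups of a curve.** Let $\Lambda$ be any countable group of analytic diffeomorphisms of $\mathbb R$. Choose a discrete free subgroup $\Pi\subset SL_2(\mathbb R)$ of infinite rank and a surjection $\Pi\to\Lambda$. Then $SL_2(\mathbb R)$ acts analytically on
$$M=SL_2(\mathbb R)\times_\Pi\mathbb R.$$
The fibre over the identity coset is a maximal curve with $\Lambda_C=\Lambda$. Thus Theorem C fails for general analytic actions, even of connected simple groups, while Theorem A still applies.
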